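\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dem}{d_{EM}}
\newcommand{\learn}{\textsc{Match-and-Learn}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}

\title{\bf The Query Complexity of Bounded VC-Dimension\\ Properties in the Huge Object Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the huge object model, a tester draws samples from a distribution over $\{0,1\}^n$ and pays for each bit that it reads. Chakraborty, Fischer, Ghosh, Mishra and Sen [COLT 2023] showed that a distribution whose support has VC-dimension $d$ can be learnt up to a permutation of the indices, with a number of queries that depends only on $d$ and the proximity parameter $\eps$. Index-invariant properties of such distributions are therefore testable.

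We show that the optimal number of queries for both tasks is
\[
(1/\eps)^{(1+o(1))\,2^{d+1}}
\]
as $d\to\infty$ and $\eps\to0$, with no restriction on how the two parameters are related. The same bound holds for estimating the distance of an arbitrary distribution from such a property. For every $d\ge3$, the optimal number of samples for learning and testing is $(\Theta(1)/\eps)^d$. Our algorithms are non-adaptive, and our lower bounds hold for adaptive testers.

The query lower bound rests on a construction of $m^{(1-o(1))2^k}$ subsets of an $m$-element set, no $k$ of which form a Venn diagram. This disproves the conjecture of Keevash, Leader, Long and Wagner that the correct exponent is $2^{k-1}-1$.
\end{abstract}

\section{Introduction}

Distribution testing usually assumes that a sample can be read in full. The \emph{huge object model} of Goldreich and Ron~\cite{GR} drops this assumption. The input is a distribution $D$ over $\{0,1\}^n$, where $n$ is very large. An algorithm draws independent samples from $D$, and each of its queries reveals one bit of one sample. Distances are measured by the Earth Mover Distance $\dem$ with respect to the normalized Hamming distance. An \emph{$\eps$-tester} for a property $\cP$ accepts every $D\in\cP$, and rejects every $D$ at distance more than $\eps$ from $\cP$, in each case with probability at least $2/3$.

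\paragraph{Index-invariant properties and VC-dimension:}
For a permutation $\sigma$ of $[n]$, let $D_\sigma$ be the distribution obtained from $D$ by permuting the indices with $\sigma$. Chakraborty, Fischer, Ghosh, Mishra and Sen~\cite{CFGMS} introduced the following class of properties.

\begin{defi}[{\bf Index-invariant property of bounded VC-dimension}]
A property $\cP$ is \emph{index-invariant} if $D\in\cP$ implies $D_\sigma\in\cP$ for all $\sigma$. The \emph{VC-dimension} of a distribution is that of its support. A property has VC-dimension at most $d$ if all its members do.
\end{defi}

Examples are being supported on a chain, and being supported on an affine subspace of dimension $d$. The main theorem of~\cite{CFGMS} says that the following task can be performed with a number of queries independent of $n$.

\begin{defi}[{\bf $(d,\eps)$-learner}]
Call a distribution $D'$ \emph{correct} for $D$ if $\dem(D,D'_\sigma)\le\eps$ for some $\sigma$. A \emph{$(d,\eps)$-learner} outputs a distribution or \textsc{Fail}, subject to two conditions.
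\begin{enumerate}
\item[(i)] If $D$ has VC-dimension at most $d$, it outputs a correct distribution with probability at least $2/3$.
\item[(ii)] For every $D$, it outputs an incorrect distribution with probability at most $1/3$.
\end{enumerate}
\end{defi}

A $(d,\eps/2)$-learner gives an $\eps$-tester for every index-invariant property of VC-dimension at most $d$: accept if the output is a distribution within distance $\eps/2$ of the property. Let $Q(d,\eps)$ be the least number of queries that suffices to $\eps$-test every such property, for every $n$, with adaptivity allowed. Let $S(d,\eps)$ be the corresponding number of samples.

For fixed $d$, the analysis in~\cite{CFGMS} gives $\widetilde O(\eps^{-2d-4})$ samples and $\exp(\widetilde O(\eps^{-d-1}))$ queries.\footnote{The informal statement of the theorem in~\cite{CFGMS} announces $\mathrm{poly}(1/\eps)$ queries, with an unspecified degree. The algorithm analysed there reads more than $4^{t_1}$ indices, where $t_1$ exceeds the number of clusters, which is of order $\eps^{-d}$. We refer throughout to the arXiv version.} The same paper proves that $2^{\Omega(d)}$ samples and $2^{2^{d-O(1)}}$ queries are needed for a constant $\eps$. These results leave the dependence on $\eps$ open.

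\subsection{Our Results}

Throughout, $C$ and $c$ denote positive absolute constants, $d\ge1$ and $\eps\in(0,1)$. Our main result determines the exponent of the query complexity, including its leading constant.

\begin{theo}[{\bf Main result}]\label{theo:main}
Let $\kappa=\min\{d,\ln(1/\eps)\}$ be sufficiently large. Then
\[
Q(d,\eps)=(1/\eps)^{\left(1\pm O\left(\frac{\log\log\kappa}{\log\kappa}\right)\right)2^{d+1}}.
\]
The same formula gives the optimal query complexity of a $(d,\eps)$-learner. It also gives the worst-case query complexity of estimating, to within $\eps$, the distance from an index-invariant property of VC-dimension at most $d$.
\end{theo}

\subsection*{Learning and distance estimation:}

The upper bounds hold for all values of the parameters.

\begin{theo}[{\bf Learning}]\label{theo:learn}
Let $p=\max\{d,3\}$. There is a non-adaptive $(d,\eps)$-learner that takes at most $(C/\eps)^{p}$ samples and makes at most $(C/\eps)^{2^{d+1}-1+p}$ queries.
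\end{theo}

For an input that is only $\beta$-close to VC-dimension $d$, the learner of~\cite{CFGMS} guarantees an error of order $\sqrt\beta$. The next theorem achieves $\beta+\eps$, and assumes nothing about the input.

\begin{theo}[{\bf Distance estimation and agnostic learning}]\label{theo:est}
Let $\cP$ be a non-empty index-invariant property of VC-dimension at most $d$. There is a non-adaptive algorithm with at most $(C/\eps)^{d+5}$ samples and $(C/\eps)^{2^{d+1}+d+9}$ queries that has the following guarantee. If the input $D$ has distance $\beta$ from $\cP$, then with probability at least $2/3$ it outputs a number within $\eps$ of $\beta$, and a distribution $P\in\cP$ with $\dem(D,P_\sigma)\le\beta+\eps$ for some $\sigma$.
\end{theo}

Chakraborty et al.~\cite{CFGLMS} proved that every index-invariant property testable with constantly many queries admits distance estimation, with a doubly exponential dependence on $1/\eps$. See also the recent work of Carenini and Seth~\cite{CS} on passing from testing to estimation with a polynomial loss. Even a polynomial loss would change the leading constant in Theorem~\ref{theo:main}.

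\subsection*{Lower bounds and Venn diagrams:}

\begin{theo}[{\bf Lower bounds}]\label{theo:lb}
The following hold.
\begin{enumerate}
\item[(i)] If $\kappa=\min\{d,\ln(1/\eps)\}$ is sufficiently large, then $Q(d,\eps)\ge(1/\eps)^{(1-O(\log\log\kappa/\log\kappa))2^{d+1}}$.
\item[(ii)] If $d\ge2$ and $\eps\le c$, then $S(d,\eps)\ge(c/\eps)^d$.
\end{enumerate}
\end{theo}

Thus the sample complexity in Theorem~\ref{theo:learn} is optimal for every $d\ge3$, up to the value of $C$.

Part (i) depends on a problem in extremal set theory. Sets $A_1,\dots,A_k\subseteq[m]$ divide $[m]$ into $2^k$ \emph{regions}, where the region of $S\subseteq[k]$ consists of the points $x$ with $\{i:x\in A_i\}=S$. The sets form a \emph{$k$-Venn diagram} if no region is empty. Let $f_k(m)$ be the largest size of a family of subsets of $[m]$ with no $k$-Venn diagram. Then $f_{d+1}(m)$ is the largest number of distinct columns in an $m$-row Boolean matrix whose rows have VC-dimension at most $d$. Put
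\[
v_k=\limsup_{m\to\infty}\frac{\ln f_k(m)}{\ln m}.
\]

The sets of size less than $2^{k-1}$ show that $v_k\ge2^{k-1}-1$, and the Sauer--Shelah lemma gives $v_k\le2^k-1$. Keevash, Leader, Long and Wagner~\cite{KLLW} proved that $f_3(m)=\Theta(m^3)$, and conjectured that the lower bound has the right order for every $k$. This is also what the Anstee--Sali conjecture predicts (that conjecture was recently refuted for a different configuration, see~\cite{ASW}). D\v{z}avoronok, Reizin and \v{S}o\v{s}ovi\v{c}ka~\cite{DRS} proved that $v_k\le2^k-2k+1$ for $k\ge3$. We show that it is the upper bound that is asymptotically correct.

\begin{theo}[{\bf Families with no Venn diagram}]\label{theo:venn-intro}
For every $k\ge50$ we have $v_k\ge0.501\cdot2^k$, and
\[
\left(1-O\Big(\frac{\log\log k}{\log k}\Big)\right)2^k\ \le\ v_k\ \le\ 2^k-2^{\lfloor k/2\rfloor}+1 .
\]
\end{theo}

The upper bound here improves on~\cite{DRS} for $k\ge10$. We do not determine the exact exponent of $Q(d,\eps)$ for a fixed $d$. Our last result shows that, up to an additive $d$, this is the same problem as determining $v_{d+1}$.

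\begin{theo}[{\bf The exponent for fixed $d$}]\label{theo:fixed}
For every $d\ge2$,
\[
v_{d+1}\ \le\ \limsup_{\eps\to0}\frac{\ln Q(d,\eps)}{\ln(1/\eps)}\ \le\ v_{d+1}+d .
\]
\end{theo}

\subsection{Organization of the paper}

Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} collects definitions and known results. Theorem~\ref{theo:learn} is proved in Section~\ref{sec:learn}, Theorem~\ref{theo:est} in Section~\ref{sec:est}, and Theorem~\ref{theo:venn-intro} in Section~\ref{sec:venn}. Section~\ref{sec:lb} contains the proofs of Theorems~\ref{theo:lb}, \ref{theo:main} and~\ref{theo:fixed}. The probabilistic inequalities that we use are listed in Appendix~\ref{sec:prob}.

\section{Technical overview of our results}\label{sec:overview}

\subsection{Overview of the upper bounds}

We view a distribution as a matrix whose rows are the vectors in its support. The algorithm of~\cite{CFGMS} clusters the rows by Haussler's packing theorem, and then estimates the frequency of every possible column pattern. We cluster the columns too. They have VC-dimension less than $2^{d+1}$, so polynomially many clusters suffice. Such two-sided clustering is familiar from regularity lemmas for bounded VC-dimension~\cite{AFN,LS}.

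Our learner outputs a blow-up of a random submatrix. To certify the output, it matches the rows of the submatrix with fresh rows, and its columns with fresh columns. By convexity, the costs of these two matchings bound the error on any input. Dudley's multiscale argument~\cite{Dud} shows that both costs are small when the VC-dimension is bounded.

For distance estimation, the input need not be close to a random submatrix of itself. We show that the two nevertheless have nearly the same distance from every matrix with few rows and columns. The proof uses a small auxiliary sample, in the manner of~\cite{GGR,AFKK}.

\subsection{Overview of the lower bounds}

Like the lower bound of~\cite{CFGMS}, ours starts from a matrix with many well-separated columns. We let a codeword choose one column from each of many pairs. Codes of large dual distance are hard to test (see~\cite{BHR}), and this gives a bound linear in the number of columns.

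The main task is to find the matrix, that is, a large family with no $k$-Venn diagram. Let $N=2^k$, and choose one point in each region of a Venn diagram. If $2^t$ is much smaller than $k$, almost every $t$-tuple of these $N$ points lies within one of the $k$ sets. Hence, if the sets are cliques of a $t$-uniform hypergraph, the $N$ points span almost a clique. We take a random hypergraph that is too sparse to contain such a configuration. A clique on $(1-\gamma)N$ points needs only about an $e^{-\gamma t}$ fraction as many edges, so cliques of that size remain plentiful.

Counting cliques in random graphs is a standard source of lower bounds in generalized Tur\'an problems (see~\cite{AS}). The new point is that Venn diagrams can be excluded through their $t$-tuples. A second argument makes the construction work when $m$ is only a large constant times $N$, which is needed when $d$ is much larger than $\ln(1/\eps)$.

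\section{Preliminaries}\label{sec:prelim}

We write $d_H$ for the normalized Hamming distance. For distributions $\mu,\mu'$ over a Hamming cube, $\dem(\mu,\mu')$ is the minimum of $\E\,d_H(\mathbf X,\mathbf X')$ over all couplings of $\mathbf X\sim\mu$ and $\mathbf X'\sim\mu'$. It is a metric, and is convex in each argument. As in~\cite{CFGMS}, a property is a closed set of distributions. The empirical distribution of $s$ independent samples from $\mu$ is denoted by $\mu_s$.

\subsection{Weighted matrices and their distance}

A \emph{weighted matrix} is a finite Boolean matrix with a probability distribution on its rows and another on its columns. Unspecified weights are uniform. A distribution $D$ over $\{0,1\}^n$ is a weighted matrix whose rows are the vectors of its support, weighted by $D$.

\begin{defi}[{\bf Distance between weighted matrices}]
For weighted matrices $W$ and $P$, let
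\[
\Delta(W,P)=\min_{\pi,\rho}\ \E_{(x,x')\sim\pi}\,\E_{(y,y')\sim\rho}\,|W(x,y)-P(x',y')|,
\]
where $\pi$ couples the two row distributions and $\rho$ couples the two column distributions.
\end{defi}

This is the co-optimal transport distance of~\cite{RVFC}. It satisfies the triangle inequality, since couplings can be composed. It is unchanged if both matrices are transposed, or if a row or a column is split into copies that share its weight.

\begin{obs}\label{obs:perm}
If $W$ and $P$ have equally many columns, weighted uniformly, then the minimum is attained with $\rho$ given by a permutation. The same holds for the rows, and for both at once. In particular, $\Delta(D,D')=\min_\sigma\dem(D,D'_\sigma)$ for distributions over $\{0,1\}^n$, and the distance of $D$ from an index-invariant $\cP$ is $\min_{P\in\cP}\Delta(D,P)$.
\end{obs}

\begin{proof}
With one coupling fixed, the cost is linear in the other. By the Birkhoff--von Neumann theorem, a doubly stochastic matrix is a convex combination of permutation matrices.
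\end{proof}

\subsection{Results from VC theory}

A set $V\subseteq\{0,1\}^m$ \emph{shatters} $I\subseteq[m]$ if its projection to $I$ is $\{0,1\}^I$. Its VC-dimension is the largest size of a shattered set. The Sauer--Shelah lemma~\cite{Sau,She} states that if $|V|>\sum_{i<a}\binom mi$, then $V$ shatters a set of size $a$.

In a weighted matrix, the distance between two rows is the total weight of the columns in which they differ, and vice versa. An \emph{$\eta$-cover} of a set is a subset that comes within distance $\eta$ of each of its elements.

\begin{lem}[{\bf Small covers}~\cite{Hau,Ass}]\label{lem:cover}
Suppose that the rows of a weighted matrix have VC-dimension at most $d$, and let $d^*=2^{d+1}-1$. For every $\eta\in(0,1]$, the rows have an $\eta$-cover of size at most $(30/\eta)^d$, and the columns have an $\eta$-cover of size at most $(30/\eta)^{d^*}$.
\end{lem}

\begin{proof}
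By Haussler's theorem~\cite{Hau}, under any weights on the coordinates, an $\eta$-separated set of VC-dimension at most $d$ has size at most $e(d+1)(2e/\eta)^d\le(30/\eta)^d$. A maximal separated subset is a cover. By Assouad's bound~\cite{Ass}, the columns have VC-dimension at most $d^*$.
\end{proof}

The following variant is needed only for Theorem~\ref{theo:fixed}.

\begin{lem}[{\bf Packing lemma}~{\cite[Lemma 5.14]{Mat}}]\label{lem:packing}
For all $B>0$ and $p>1$ there is $A\ge1$ such that the following holds. If, for every $m\ge1$, each projection of $V\subseteq\{0,1\}^s$ to $m$ coordinates has size at most $Bm^p$, then $V$ has an $\eta$-cover under $d_H$ of size at most $(A/\eta)^p$ for every $\eta\in(0,1]$.
\end{lem}

\section{Learning distributions with bounded VC-dimension}\label{sec:learn}

In this section we prove Theorem~\ref{theo:learn}. The learner is Algorithm~\ref{alg:learn}. Its main computation consists of two minimum-cost perfect matchings.

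\begin{algorithm}[ht]
\caption{\learn}\label{alg:learn}
\KwIn{Sample and query access to $D$ over $\{0,1\}^n$, a parameter $\eps$, and integers $s,q_0$.}
\KwOut{A distribution $D'$ over $\{0,1\}^n$, or \textsc{Fail}.}
\begin{minipage}{0.93\linewidth}
\begin{description}
\item[(i)] Take samples $\mathbf X_1,\dots,\mathbf X_s$ and $\mathbf X'_1,\dots,\mathbf X'_s$ from $D$.
\item[(ii)] If $n\le q_0$, put $w=1$, $q=n$ and $J=J'=(1,\dots,n)$. Otherwise put $w=\lfloor n/q_0\rfloor$ and $q=\lfloor n/w\rfloor$, and draw $J,J'\in[n]^q$ uniformly and independently.
\item[(iii)] Query the $s\times q$ matrices $M$, $M^{\rm row}$ and $M^{\rm col}$ whose $i$-th rows are $\mathbf X_i|_J$, $\mathbf X'_i|_J$ and $\mathbf X_i|_{J'}$, respectively.
\item[(iv)] Let $a$ be the Earth Mover Distance between the uniform distributions on the rows of $M$ and of $M^{\rm row}$. Let $b$ be that between the uniform distributions on the columns of $M$ and of $M^{\rm col}$. If $a+b>\eps/2$, output \textsc{Fail}.
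\item[(v)] Otherwise, repeat each column of $M$ exactly $w$ times and append $n-wq$ zero columns. Output the distribution $D'$ of a uniformly random row of this matrix.
\end{description}
\end{minipage}
\end{algorithm}

If $n>q_0$, then $q_0\le q\le2q_0$ and $n-wq<w\le n/q_0$. In all cases, the algorithm makes at most $6sq_0$ queries and $\Delta(M,D')\le1/q_0$.

\subsection{Lemmas for the correctness of \learn}

We first show that Step (iv) certifies the output.

\begin{lem}[{\bf Soundness}]\label{lem:sound}
Let $s\ge100\eps^{-2}$ and $q_0\ge100\eps^{-2}\ln(2s)$. For every $D$, the probability that \learn{} outputs a distribution $D'$ with $\Delta(D,D')>\eps$ is at most $1/10$.
\end{lem}

\begin{proof}
Let $D_1$ and $D_2$ be the empirical distributions of the $\mathbf X_i$ and of the $\mathbf X'_i$. Let $\nu$ be the distribution over $\{0,1\}^s$ of a uniformly random column of the $s\times n$ matrix with rows $\mathbf X_i$. Let $\nu_J$ be the distribution of a uniformly random column of $M$. Consider the inequalities
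\begin{equation}\label{eq:three}
\dem(D_1,D)\le\dem(D_1,D_2)+\frac\eps8,\qquad
\dem(D_1,D_2)\le a+\frac\eps8,\qquad
\dem(\nu_J,\nu)\le b+\frac\eps8 .
\end{equation}

For the first, fix the $\mathbf X_i$. Since $\E D_2=D$, convexity gives $\E\,\dem(D_1,D_2)\ge\dem(D_1,D)$. Changing one $\mathbf X'_i$ changes $\dem(D_1,D_2)$ by at most $1/s$. By Lemma~\ref{lem:mcd}, the first inequality fails with probability at most $e^{-s\eps^2/32}$.

The other two are trivial if $n\le q_0$, so let $n>q_0$. The second holds if restricting to $J$ changes each of the $s^2$ distances $d_H(\mathbf X_i,\mathbf X'_j)$ by at most $\eps/8$. By Lemma~\ref{lem:mcd}, it fails with probability at most $2s^2e^{-q\eps^2/32}$. For the third, fix the $\mathbf X_i$ and $J$. The columns of $M^{\rm col}$ are independent samples from $\nu$, so the argument for the first inequality bounds the failure probability by $e^{-q\eps^2/32}$.

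The three bounds add up to less than $1/10$. Coupling the $i$-th row with the $i$-th row shows that $\Delta(D_1,M)\le\dem(\nu,\nu_J)$. So if \eqref{eq:three} holds and $D'$ is output, then
\[
\Delta(D,D')\le\dem(D,D_1)+\Delta(D_1,M)+\Delta(M,D')\le\Big(a+\frac\eps4\Big)+\Big(b+\frac\eps8\Big)+\frac1{q_0}\le\eps.\qedhere
\]
\end{proof}

The next bound is due to Dudley~\cite{Dud}; see also~\cite{WB}. We include the proof because we need a constant that does not grow with $p$.

\begin{lem}[{\bf Convergence of empirical distributions}]\label{lem:dudley}
Let $A\ge1$ and $p>2$. Let $\mu$ be a distribution over a Hamming cube whose support has an $\eta$-cover of size at most $(A/\eta)^p$ for all $\eta\in(0,1]$. Then $\E\,\dem(\mu,\mu_s)\le C_pAs^{-1/p}$, where $C_p=4+4/(1-2^{1-p/2})$. In particular, $C_p\le18$ for $p\ge3$.
\end{lem}

\begin{proof}
We may assume that $s\ge A^p$. Let $h\ge0$ be the largest integer with $(A2^h)^p\le s$, so that $2^{-h}<2As^{-1/p}$. For $0\le j\le h$ take a $2^{-j}$-cover $V_j$ of size at most $(A2^j)^p$, with $|V_0|=1$. Map each point of the support to a nearest point of $V_h$, and each point of $V_j$ to a nearest point of $V_{j-1}$. This defines a tree. For $v\in V_j$, let $T_v$ be the set of support points below $v$.

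Moving $\mu$ and $\mu_s$ to $V_h$ costs at most $2^{-h}$ each. One of the resulting distributions can then be moved to the other along the tree, sending mass $|\mu(T_v)-\mu_s(T_v)|$ over the edge above $v$. For $v\in V_j$ this edge has length at most $2^{1-j}$. Moreover,
\[
\E\sum_{v\in V_j}|\mu(T_v)-\mu_s(T_v)|\le\sum_{v\in V_j}\sqrt{\mu(T_v)/s}\le\sqrt{|V_j|/s}\le2^{(j-h)p/2}.
\]
Hence $\E\,\dem(\mu,\mu_s)\le2^{1-h}\big(1+\sum_{i\ge0}2^{i(1-p/2)}\big)\le C_pAs^{-1/p}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:learn}}\label{sec:learnproof}

Run \learn{} with $s=\lceil(10^5/\eps)^p\rceil$ and $q_0=\lceil(10^5/\eps)^{d^*}\rceil$. The sample and query complexities are as claimed. Since $d^*\ge p\ge3$, the hypotheses of Lemma~\ref{lem:sound} hold, which gives condition (ii) in the definition of a learner.

Now let $D$ have VC-dimension at most $d$. Given $J$, the rows of $M$ and $M^{\rm row}$ are independent samples from the projection of $D$ to $J$, which also has VC-dimension at most $d$. Lemmas~\ref{lem:cover} and~\ref{lem:dudley} and the triangle inequality give $\E\,a\le2\cdot18\cdot30\,s^{-1/p}$.

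If $n\le q_0$, then $b=0$. Otherwise, given the $\mathbf X_i$, the columns of $M$ and $M^{\rm col}$ are independent random columns of a matrix whose rows have VC-dimension at most $d$. The same lemmas give $\E\,b\le2\cdot18\cdot30\,q^{-1/d^*}$.

Thus $\E(a+b)\le\eps/10$, and by Markov's inequality the output is \textsc{Fail} with probability at most $1/5$. A correct distribution is output with probability at least $1-1/5-1/10>2/3$. \qed

\section{Estimating the distance from bounded VC-dimension properties}\label{sec:est}

Theorem~\ref{theo:est} follows from a sampling lemma that holds for every matrix. It is important that $s$ is nearly linear in $r$, since we will apply the lemma with $r$ close to $(1/\eps)^{2^{d+1}}$. For related bounds on transport to measures of small support, see~\cite{PPC}.

\begin{lem}[{\bf Sampling preserves distances from small matrices}]\label{lem:sample}
Let $W$ be a weighted matrix with row distribution $\mu$, and let $W_s$ be obtained by replacing $\mu$ with $\mu_s$. If $s\ge C\eps^{-4}r\ln(2r)$, then
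\[
\E\,\sup_P|\Delta(W,P)-\Delta(W_s,P)|\le\eps,
\]
where $P$ ranges over all weighted matrices with at most $r$ rows.
\end{lem}

\begin{proof}
Let $u$ be an integer to be chosen later. For a sequence $U$ of $u$ columns of $W$, let $W(x,U)\in\{0,1\}^u$ be the restriction of row $x$ to $U$. Let $\cG_U$ consist of the functions
\[
x\mapsto\min_{i\in[r]}\big(d_H(W(x,U),z_i)+g_i\big),\qquad z_i\in\{0,1\}^u,\quad g_i\in\{0,\tfrac1u,\dots,1\}.
\]
There are at most $4^{ur}$ of them, and they take values in $[0,2]$. Put $Z_U=\max_{f\in\cG_U}|\E_\mu f-\E_{\mu_s}f|$. For each fixed $U$, Lemma~\ref{lem:max} gives $\E Z_U=O(\sqrt{ur/s})$.

Now fix $\mu_s$, a matrix $P$ with row weights $\omega_1,\dots,\omega_r$ (some possibly zero), and a coupling $\rho$ of the column distributions of $W$ and $P$. Define the cost
\[
\phi(x,i)=\E_{(y,y')\sim\rho}|W(x,y)-P(i,y')|.
\]
For a distribution $\lambda$ on the rows of $W$, let $T(\lambda,\phi)$ be the minimum expected cost of a coupling of $\lambda$ and $\omega$. Then $\Delta(W,P)$ and $\Delta(W_s,P)$ are the minima over $\rho$ of $T(\mu,\phi)$ and $T(\mu_s,\phi)$. It therefore suffices to bound $|T(\mu,\phi)-T(\mu_s,\phi)|$ uniformly in $P$ and $\rho$.

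Draw $u$ independent pairs from $\rho$, giving a sequence $U$ of columns of $W$ and a sequence $U'$ of columns of $P$. Let $\phi'(x,i)=d_H(W(x,U),P(i,U'))$. By Lemma~\ref{lem:max}, for $\lambda\in\{\mu,\mu_s\}$,
\begin{equation}\label{eq:cost}
\E_{U,U'}|T(\lambda,\phi)-T(\lambda,\phi')|\le\E_{x\sim\lambda}\,\E_{U,U'}\max_i|\phi(x,i)-\phi'(x,i)|\le\sqrt{\frac{\ln(2r)}{2u}}.
\end{equation}
Linear programming duality gives
\[
T(\lambda,\phi')=\max_{g\in[0,1]^r}\Big(\E_{x\sim\lambda}\min_i\big(\phi'(x,i)+g_i\big)-\sum_i\omega_ig_i\Big).
\]
To justify the range of $g$, shift it so that $\min_ig_i=0$, and lower every $g_i>1$ to $1$. This does not change the inner minimum, because $0\le\phi'\le1$. Rounding each $g_i$ down to a multiple of $1/u$ decreases the inner minimum by at most $1/u$ and gives a function in $\cG_U$. Hence $|T(\mu,\phi')-T(\mu_s,\phi')|\le Z_U+1/u$. Together with \eqref{eq:cost},
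\[
|T(\mu,\phi)-T(\mu_s,\phi)|\le\E_UZ_U+\frac1u+\sqrt{\frac{2\ln(2r)}{u}}.
\]

The entries of $U$ are independent draws from the column distribution of $W$. So the right-hand side depends on neither $P$ nor $\rho$. Take $u=\lceil32\eps^{-2}\ln(2r)\rceil$. The last two terms then add up to at most $\eps/2$. For large $C$, the expectation of the first term over $\mu_s$ is also at most $\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:est}]
Let $r=\lfloor(480/\eps)^d\rfloor$ and $r^*=\lfloor(480/\eps)^{d^*}\rfloor$. Call a weighted matrix \emph{small} if it has at most $r$ rows and at most $r^*$ columns. Every $P\in\cP$ is within $\Delta$-distance $\eps/8$ of a small matrix. Indeed, by Lemma~\ref{lem:cover} we can move the row weights to an $(\eps/16)$-cover of the rows, and then do the same for the columns.

Take $s=O(\eps^{-4}r\ln(2r))$ samples and $q=O(\eps^{-4}r^*\ln(2r^*))$ independent uniform indices, and query the resulting $s\times q$ matrix $M$. We have $s\le(C/\eps)^{d+5}$ and $q\le(C/\eps)^{d^*+5}$, as required.

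Apply Lemma~\ref{lem:sample} with parameter $\eps/24$ to the rows of $D$. Then apply it, transposed, to the columns of the $s\times n$ matrix of samples. By Markov's inequality, with probability at least $2/3$ we have $|\Delta(D,P')-\Delta(M,P')|\le\eps/4$ for all small $P'$. In that case,
\[
|\Delta(D,P)-\Delta(M,P)|\le\eps/2\qquad\text{for all }P\in\cP.
\]
Output a distribution $P\in\cP$ that minimizes $\Delta(M,P)$, together with the minimum value. By Observation~\ref{obs:perm}, this value is within $\eps/2$ of $\beta$, and $\Delta(D,P)\le\beta+\eps$.
\end{proof}

\section{Set families with no Venn diagram}\label{sec:venn}

We now prove a quantitative form of Theorem~\ref{theo:venn-intro}. The asymptotic lower bound there follows from part (ii) with $t=\lfloor\log_2k\rfloor-2$.

\begin{theo}[{\bf Quantitative form of Theorem~\ref{theo:venn-intro}}]\label{theo:venn}
Let $N=2^k$.
\begin{enumerate}
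\item[(i)] If $k\ge50$ and $m$ is sufficiently large in terms of $k$, then $f_k(m)\ge m^{0.501N}$.
\item[(ii)] Let $t\ge64$ be an integer. If $k\ge2^{t+2}$ and $\ln(m/N)\ge2^t$, then
\[
f_k(m)\ge(m/N)^{\left(1-\frac{\ln t+67}{t}\right)N}.
\]
\item[(iii)] If $k\ge4$, then $f_k(m)=O_k\big(m^{N-2^{\lfloor k/2\rfloor}+1}\big)$.
\end{enumerate}
\end{theo}

\subsection{The random construction}

Draw $h$ tuples from $[m]^t$, uniformly and independently, and call them \emph{forbidden}. They are always counted with multiplicity. A tuple \emph{lies in} a set if all its entries belong to the set. A set is \emph{clean} if no forbidden tuple lies in it. Write
\[
\Lambda=h(N/m)^t
\]
for the expected number of forbidden tuples that lie in a given set of size $N$.

Let $\varphi:2^{[k]}\to[m]$ be an injection. The $N^t$ tuples that lie in its image have the form $(\varphi(S_1),\dots,\varphi(S_t))$. Let $G_\varphi$ consist of those with $S_1\cap\dots\cap S_t\ne\emptyset$, and let $E_\varphi$ consist of the rest. Then
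\[
|E_\varphi|=(2^t-1)^k=\theta N^t,\qquad\text{where }\theta=(1-2^{-t})^k\le e^{-k2^{-t}}.
\]
Let $\cB$ be the event that, for some injection $\varphi$, the set $G_\varphi$ contains no forbidden tuple.

\begin{lem}[{\bf Clean sets avoid Venn diagrams}]\label{lem:clean}
For every $r\le m$,
\[
f_k(m)\ge\binom mr\Big(\big(1-(r/m)^t\big)^h-\Pr(\cB)\Big).
\]
\end{lem}

\begin{proof}
Suppose that clean sets $A_1,\dots,A_k$ form a Venn diagram, and let $\varphi(S)$ be a point in the region of $S$. If $i\in S_1\cap\dots\cap S_t$, then $(\varphi(S_1),\dots,\varphi(S_t))$ lies in $A_i$, and so it is not forbidden. Thus $\cB$ occurs.

It follows that outside $\cB$ there are at most $f_k(m)$ clean sets. Hence $f_k(m)$ is at least the sum, over all sets $A$ of size $r$, of the probability that $A$ is clean and $\cB$ does not occur. Each such $A$ is clean with probability $(1-(r/m)^t)^h$.
\end{proof}

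\begin{proof}[Proof of Theorem~\ref{theo:venn}(i)]
Take $t=6$ and $r=5N/8$, and let $h$ be the least integer for which $\Lambda\ge2.075N\ln m$. Since $k\ge50$, we have $1-\theta\ge1-e^{-50/64}>0.542$. A union bound over the injections gives
\[
\Pr(\cB)\le m^Ne^{-(1-\theta)\Lambda}\le m^{-0.1246N}.
\]
On the other hand, $2.075\cdot(5/8)^6<0.1237$, so for large $m$,
\[
\big(1-(r/m)^6\big)^h=e^{-(1+o(1))(5/8)^6\Lambda}\ge m^{-0.1237N}.
\]
By Lemma~\ref{lem:clean}, $f_k(m)=\Omega_k(m^{(0.625-0.1237)N})=\Omega_k(m^{0.5013N})$.
\end{proof}

When $k$ is much larger than $\ln(m/N)$, this union bound is too wasteful: there are about $m^N$ injections, but at most $(em/N)^N$ images. We therefore treat the images first.

\begin{proof}[Proof of Theorem~\ref{theo:venn}(ii)]
Put $L=\ln(m/N)\ge2^t$ and $\xi=k2^{-t}\ge4$. Let $h$ be the least integer for which $\Lambda\ge32NL$. Then $\Lambda\le33NL$. Consider the following events.
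\begin{description}
\item[$\cB_1$:] Fewer than $\Lambda/2$ forbidden tuples lie in some set of size $N$.
\item[$\cB_2$:] At least $\Lambda/2$ forbidden tuples belong to $E_\varphi$ for some injection $\varphi$.
\end{description}
If neither occurs, then every $G_\varphi$ contains a forbidden tuple. So $\cB\subseteq\cB_1\cup\cB_2$. By Lemma~\ref{lem:chernoff},
\[
\Pr(\cB_1)\le\binom mNe^{-\Lambda/8}\le e^{2NL-\Lambda/8}\le e^{-\Lambda/16}.
\]

For a fixed $\varphi$, the number of forbidden tuples in $E_\varphi$ is binomial with mean $\theta\Lambda$. Also, $2e\theta\le2e^{1-\xi}\le e^{-\xi/2}$. By Lemma~\ref{lem:chernoff}, this number reaches $\Lambda/2$ with probability at most $(2e\theta)^{\Lambda/2}\le e^{-\xi\Lambda/4}$. Since $L\le\xi L/4$ and $k\le\xi L$, the number of injections is at most
\[
m^N=e^{N(L+k\ln2)}\le e^{\xi NL}\le e^{\xi\Lambda/32}.
\]
Hence $\Pr(\cB_2)\le e^{-7\xi\Lambda/32}\le e^{-\Lambda/16}$, and $\Pr(\cB)\le2e^{-\Lambda/16}$.

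Now take $r=\lfloor(1-\frac{\ln t}t)N\rfloor$, so that $(r/N)^t\le1/t$. Since $(r/m)^t\le1/2$,
\[
\big(1-(r/m)^t\big)^h\ge e^{-2\Lambda(r/N)^t}\ge e^{-2\Lambda/t}.
\]
As $t\ge64$, the right-hand side is at least $e^{-\Lambda/32}\ge2\Pr(\cB)$. Using Lemma~\ref{lem:clean} and $\binom mr\ge(m/r)^r\ge e^{Lr}$, we conclude that
\[
\ln f_k(m)\ge Lr-\frac{2\Lambda}t-\ln2\ge\Big(1-\frac{\ln t+66}t\Big)NL-L-\ln2\ge\Big(1-\frac{\ln t+67}t\Big)NL.\qedhere
\]
\end{proof}

\subsection{The upper bound}

We obtain many regions from two shattered sets. The remaining regions are added one at a time by the standard induction, which is also used in~\cite{KLLW,DRS}.

\begin{proof}[Proof of Theorem~\ref{theo:venn}(iii)]
Let $g_j(m)$ be the largest size of a family on $[m]$ in which any $k$ members, not necessarily distinct, have fewer than $j$ non-empty regions. Thus $f_k=g_N$. Let $a=2^{\lfloor k/2\rfloor}-2$.

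We first show that $g_{2a}(m)=O_k(m^{a-1})$. Suppose that $|\cF|>2^a\sum_{i<a}\binom mi$. Then $\cF$ shatters a set $X$ of size $a$. More than $\sum_{i<a}\binom mi$ members of $\cF$ have the same intersection with $X$, so they form a family $\cF'$ that shatters a set $Y$ of size $a$. Choose $\lfloor k/2\rfloor$ members of $\cF$ on which the points of $X$ have distinct membership patterns. Choose $\lceil k/2\rceil$ members of $\cF'$ on which the points of $Y$ have distinct non-constant patterns. On the latter members, every point of $X$ has a constant pattern. So the $k$ chosen sets have at least $2a$ non-empty regions.

Next, let $j<N$ and let $\cF$ attain $g_{j+1}(m)$. Let $\cF_1$ be its projection to $[m-1]$, and let $\cF_2=\{A\subseteq[m-1]:A,\,A\cup\{m\}\in\cF\}$. Then $|\cF|=|\cF_1|+|\cF_2|$ and $|\cF_1|\le g_{j+1}(m-1)$. If $k$ members of $\cF_2$ had at least $j$ non-empty regions in $[m-1]$, they would have exactly $j$. Adding $m$ to suitable ones among them would fill one more region, a contradiction. Therefore
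\[
g_{j+1}(m)\le g_{j+1}(m-1)+g_j(m-1).
\]
Each increase of $j$ thus raises the exponent by at most one, and $g_N(m)=O_k(m^{a-1+N-2a})$, as claimed.
\end{proof}

\section{Tightness of the query and sample bounds}\label{sec:lb}

\subsection{From separated columns to hard properties}

One lemma gives both lower bounds, because $\Delta$ treats rows and columns alike.

\begin{lem}[{\bf Hard properties}]\label{lem:hard}
Let $A$ be an $m\times K$ Boolean matrix, with $m\ge2$ and $K\ge Cm\ln m$ for a large enough $C$. Suppose that any two of its columns have normalized Hamming distance at least $20\eps$.
\begin{enumerate}
\item[(i)] If the rows of $A$ have VC-dimension at most $d$, then $Q(d,\eps)\ge K/100$.
\item[(ii)] If the columns of $A$ have VC-dimension at most $d$, then $S(d,\eps)\ge K/100$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=\lfloor K/2\rfloor$, and label $2\ell$ of the columns as $\mathbf C_{i,b}$, for $i\in[\ell]$ and $b\in\{0,1\}$. For $z\in\{0,1\}^\ell$, let $A_z$ be the $m\times\ell$ matrix whose $i$-th column is $\mathbf C_{i,z_i}$.

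In a random $\lfloor\ell/4\rfloor\times\ell$ matrix over $\mathbb F_2$, a given non-empty set of columns sums to zero with probability $2^{-\lfloor\ell/4\rfloor}$. There are at most $(40e)^{\ell/40}\le2^{0.17\ell}$ sets of at most $\ell/40$ columns. So for some such matrix, all these sets are linearly independent. Let $Z$ be its row space. Then $|Z|\le2^{\ell/4}$, and any $\lfloor\ell/40\rfloor$ coordinates of a uniformly random element of $Z$ are independent uniform bits.

\begin{cl}\label{cl:far}
With probability at least $0.99$, a uniformly random $z\in\{0,1\}^\ell$ satisfies $\Delta(A_z,A_{z'})>\eps$ for all $z'\in Z$.
\end{cl}

\begin{proof}
Suppose that $\Delta(A_z,A_{z'})\le\eps$. By Observation~\ref{obs:perm} and Markov's inequality, we can permute the rows of $A_{z'}$ to get a matrix $B$ such that at least $0.9\ell$ columns of $A_z$ are at distance less than $10\eps$ from a column of $B$.

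Fix one of the at most $2^{\ell/4}m!$ possible matrices $B$. Each of its columns is at distance less than $10\eps$ from at most one column of $A$. So at most $\ell$ of the $2\ell$ vectors $\mathbf C_{i,b}$ are that close to a column of $B$. The number of these selected by $z$ is a sum of $\ell$ independent indicators, with mean at most $\ell/2$. By Lemma~\ref{lem:mcd}, it reaches $0.9\ell$ with probability at most $e^{-0.32\ell}$. Finally, $2^{\ell/4}m!\,e^{-0.32\ell}\le e^{m\ln m-0.14\ell}\le0.01$.
\end{proof}

For (i), let $D_z$ be the distribution of a uniformly random row of $A_z$. For (ii), let it be the distribution of a uniformly random column. In both cases $D_z$ has VC-dimension at most $d$, and $\Delta(D_z,D_{z'})=\Delta(A_z,A_{z'})$. Let $\cP$ consist of all index permutations of the distributions $D_z$ with $z\in Z$. An $\eps$-tester for $\cP$ accepts $D_z$ with probability at least $2/3$ when $z$ is uniform in $Z$. By Claim~\ref{cl:far}, it accepts with probability at most $1/3+0.01$ when $z$ is uniform in $\{0,1\}^\ell$.

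In case (i), a sample is specified by a random row number, and a query to its $i$-th index can be answered by reading $z_i$. In case (ii), an entire sample can be produced by reading $z_i$ for a random $i$. So a tester with at most $\ell/40$ queries, or respectively samples, can be simulated by a randomized decision tree that reads at most $\ell/40$ bits of $z$. Each leaf of such a tree is reached with the same probability under the two distributions of $z$. This is a contradiction, and $\ell/40\ge K/100$.
\end{proof}

Repeating every index the same number of times changes nothing in this proof. The hard properties therefore exist for arbitrarily large $n$.

\subsection{Proofs of Theorems~\ref{theo:lb}, \ref{theo:main} and~\ref{theo:fixed}}

\begin{proof}[Proof of Theorem~\ref{theo:lb}(i)]
Let $k=d+1$, $N=2^k$ and $t=\lfloor\log_2\kappa\rfloor-2$. Put $g=\lfloor1/(20t\eps)\rfloor$ and $m=gN$. Both $k$ and $\ln(1/\eps)$ are at least $2^{t+2}$. Since $t$ is large,
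\[
\ln g\ge\ln(1/\eps)-\ln(40t)\ge(1-1/t)\ln(1/\eps)\ge2^t .
\]
By Theorem~\ref{theo:venn}(ii), there is a family of at least $g^{(1-(\ln t+67)/t)N}$ subsets of $[m]$ with no $k$-Venn diagram.

At most $(etg)^{N/t}\le g^{2N/t}$ subsets of $[m]$ differ from a given set in at most $N/t$ points. A greedy choice thus gives a subfamily of size
\[
K\ge g^{\left(1-\frac{\ln t+69}t\right)N}
\]
whose members have pairwise normalized distance at least $N/(tm)=1/(tg)\ge20\eps$. Use these sets as the columns of a matrix. Its rows have VC-dimension at most $d$, and $K\ge g^{N/2}\ge Cm\ln m$. By Lemma~\ref{lem:hard}(i),
\[
Q(d,\eps)\ge K/100\ge(1/\eps)^{(1-O(\log t/t))N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lb}(ii)]
We use a product of chains, as in the packing lower bound of~\cite{Hau}. Let $g=\lfloor1/(20\eps)\rfloor$ and $m=dg$. For $x\in[g]^d$, let $\mathbf C_x\in\{0,1\}^{[d]\times[g]}$ have a $1$ at $(i,j)$ exactly when $j\le x_i$. Two coordinates with the same $i$ are not shattered, so these vectors have VC-dimension at most $d$. Also, $d_H(\mathbf C_x,\mathbf C_y)=\|x-y\|_1/(dg)$.

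An $\ell_1$-ball of radius $d$ in $\mathbb Z^d$ has at most $2^d\binom{2d}d\le8^d$ points. So we can greedily choose $K\ge(g/8)^d$ of the vectors with pairwise distance at least $1/g\ge20\eps$. For $d\ge2$ and $g$ larger than an absolute constant, $K\ge Cm\ln m$. Now apply Lemma~\ref{lem:hard}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The query bounds of Theorems~\ref{theo:learn} and~\ref{theo:est}, with parameter $\eps$ or $\eps/2$, are at most $(1/\eps)^{(1+O(1/\kappa))2^{d+1}}$. This proves the three upper bounds. The lower bound for testing is Theorem~\ref{theo:lb}(i). A $(d,\eps)$-learner, or a distance estimator with error $\eps$, gives a $2\eps$-tester. Both therefore need at least $Q(d,2\eps)$ queries in the worst case. Replacing $\eps$ by $2\eps$ changes $\ln(1/\eps)$ by a factor of $1-O(1/\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fixed}]
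Let $m=\lfloor1/(20\eps)\rfloor$. Distinct vectors in $\{0,1\}^m$ have distance at least $20\eps$, and $f_{d+1}(m)\ge\binom m3$ since $d\ge2$. For small $\eps$, Lemma~\ref{lem:hard}(i) gives $Q(d,\eps)\ge f_{d+1}(m)/100$. This proves the lower bound.

For the upper bound, fix $p>d$ and $p^*>v_{d+1}\ge3$. In a matrix whose rows have VC-dimension at most $d$, the columns have at most $f_{d+1}(m)=O(m^{p^*})$ distinct projections to any $m$ rows. By Lemma~\ref{lem:packing}, they have $\eta$-covers of size at most $(A/\eta)^{p^*}$, where $A$ depends only on $d$ and $p^*$. The proof in Section~\ref{sec:learnproof} now applies with $s=\lceil(A'/\eps)^p\rceil$ and $q_0=\lceil(A'/\eps)^{p^*}\rceil$, for a large enough $A'=A'(d,p,p^*)$. Hence $Q(d,\eps)=O(\eps^{-p-p^*})$. Let $p\to d$ and $p^*\to v_{d+1}$.
\end{proof}

\appendix
\section{Probabilistic inequalities}\label{sec:prob}

The following are standard; see~\cite{BLM}.

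\begin{lem}[{\bf Chernoff bounds}]\label{lem:chernoff}
If $X$ is binomial with mean $\lambda>0$, then $\Pr(X\le\lambda/2)\le e^{-\lambda/8}$, and $\Pr(X\ge x)\le(e\lambda/x)^x$ for every $x\ge\lambda$.
\end{lem}

\begin{lem}[{\bf Bounded differences inequality}]\label{lem:mcd}
Let $Y$ be a function of $s$ independent random variables, such that changing one variable changes $Y$ by at most $1/s$. For every $x>0$, each of $\Pr(Y\ge\E Y+x)$ and $\Pr(Y\le\E Y-x)$ is at most $e^{-2sx^2}$.
\end{lem}

\begin{lem}[{\bf Maximal inequality}]\label{lem:max}
Let each of $Y_1,\dots,Y_K$ be an average of $s$ independent random variables with values in $[0,B]$. The $Y_i$ may depend on one another. Then
\[
\E\max_i|Y_i-\E Y_i|\le B\sqrt{\frac{\ln(2K)}{2s}}.
\]
\end{lem}

\end{document}
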